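\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\bfseries Convergence Analysis of the Summation of\\ Divergent Stieltjes Series by\\ the Delta and Levin Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weniger's delta transformation is an efficient tool for summing a divergent series $\sum_j\mu_j(-z)^j$, but its convergence has been analyzed only for special coefficients. We treat a class of series that contains $\mu_j=\Gamma(\nu j+a)$ and $(j!)^\nu$ for all $\nu>0$, the divergent hypergeometric series with positive parameters, and series with coefficients as large as $\exp(j^2)$. We prove that delta sums a series of this class, locally uniformly in the cut plane, if and only if $\mu_{j-1}\mu_{j+1}/\mu_j^2\to1$. We also determine the logarithm of the error up to constant factors. Carleman's condition plays no role. For coefficients of gamma type we find the leading term of the error, in the whole cut plane if $\nu>2$. Some hypothesis beyond the Stieltjes property is needed: we give a Stieltjes series with $\mu_j\sim j!$ for which delta diverges at every point. Finally, we prove that Levin's $d$ transformation sums the Euler series with error $\exp\{-(2\pi(\pi-|\arg z|)+o(1))\,k/\log^2k\}$ at order $k$, apart from oscillations for $z>0$, and that it diverges everywhere when $j!$ is replaced by $j!\,(1+2^{-j-1})$.
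\end{abstract}

\tableofcontents

\section{Introduction}

Perturbation theory in quantum physics usually produces power series with zero radius of convergence. The coefficients for the quartic anharmonic oscillator grow roughly like $j!$ \cite{BenderWu}, and those for the sextic and octic oscillators like $(2j)!$ and $(3j)!$ \cite{WCV}. To use such a series one needs a summation method, and a theorem that says when the method can be trusted.

For Pad\'e approximants the theorem is classical. If the coefficients are the moments of a positive measure on $[0,\infty)$ and satisfy Carleman's condition $\sum_j\mu_j^{-1/(2j)}=\infty$, the diagonal approximants converge to the Stieltjes function in the cut plane \cite[Theorem 5.5.1]{BGM}. This covers growth up to about $(2j)!$.

Levin's $d$ transformation \cite{Levin} and Weniger's delta transformation \cite{Weniger} are often much faster, but their theory consists largely of special cases. Luke \cite{Luke} and Fields \cite{Fields65,Fields72} studied closely related rational approximations to hypergeometric functions. Sidi \cite{Sidi} proved convergence of Levin's transformation for oscillatory and some monotone sequences. The denominator polynomials were investigated by Sidi and Lubinsky \cite{SL} and by Slevinsky \cite{Slevinsky}.

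The closest predecessor of the present article is the analysis of the Euler series, $\mu_j=j!$, by Borghi and Weniger \cite{BW}. For the standard parameters $n=0$, $\beta=1$ they obtained the leading term of the delta error, with the decay factor $\exp(-\frac92k^{2/3}z^{-1/3})$. For Levin's transformation they had only a numerical fit, which suggested $\exp(-\mathrm{const}\cdot k^{3/4})$. They asked for a treatment of faster growing coefficients and for a general theory like that of Pad\'e approximants. Borghi returned to the latter question in \cite{BorghiKepler,Borghi24}. Recently he obtained the delta error for $\mu_j=\Gamma(2j+1+q)$ with $|q|<1$ and $z>0$, and conjectured that his formula holds in the cut plane \cite{Borghi26}.

The analyses in \cite{BW,Borghi26} need a closed form for the converging factor of the series. We work with the Mellin transform of the measure instead. We use the N\"orlund--Rice integrals of \cite{FS}, a tool already proposed in \cite{BW}, together with the first-order recurrence for the remainder, whose relevance was stressed in \cite{Borghi24}. This leads to the following results.
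\begin{itemize}
\item Within a large class of series, delta converges if and only if $\mu_{j-1}\mu_{j+1}/\mu_j^2\to1$, and the error admits upper and lower bounds of the same form (Theorem~\ref{thm:main}).
\item For coefficients of the type $\Gamma(\nu j+a)$ the leading term of the error is explicit (Theorem~\ref{thm:gamma}). The conjecture of \cite{Borghi26} is a special case.
\item Levin's transformation sums the Euler series, and the exponent is of order $k/\log^2k$ rather than $k^{3/4}$ (Theorem~\ref{thm:levin}).
\item The direct analogue of the Pad\'e theorem is false for both transformations (Theorem~\ref{thm:div}).
\end{itemize}

Section~\ref{sec:setting} introduces the class of series and the transformations. Section~\ref{sec:delta} contains the general convergence analysis, which Section~\ref{sec:gamma} refines for coefficients of gamma type. Section~\ref{sec:levin} deals with Levin's transformation and Section~\ref{sec:div} with the counterexamples. Section~\ref{sec:concl} lists what remains open.

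\section{Stieltjes Series and Levin-Type Transformations}\label{sec:setting}

\subsection{A Class of Divergent Series}

Let $\Phi$ be a measure on $[0,\infty)$ with finite absolute moments. It is positive for a Stieltjes series, but we also admit complex measures. For $z$ in the cut plane $\mathbb C\setminus(-\infty,0]$ put
\begin{equation}
\mu(s)=\int_0^\infty t^s\dd\Phi(t),\qquad I(s)=\int_0^\infty\frac{t^s\dd\Phi(t)}{1+zt},\qquad f(z)=I(0).
\end{equation}
The series to be summed is $\sum_j\mu_j(-z)^j$, with $\mu_j=\mu(j)$ and partial sums $f_n(z)$. We assume $\mu_j\ne0$. Iterating $I(s-1)+zI(s)=\mu(s-1)$ gives
\begin{equation}\label{rec}
I(s)=(-z)^{-M}I(s-M)-\sum_{m=1}^M(-z)^{-m}\mu(s-m).
\end{equation}
In particular $f-f_{j-1}=(-z)^jI(j)$. Throughout, $s=x+\ii y$, and $A\asymp B$ means that $A/B$ lies between two positive constants.

We say that the series belongs to the \emph{class $\cT$} if
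\begin{equation}\label{class}
|\mu(s)|\asymp e^{\Re\Psi(s)}\quad\text{in some half-plane } x\ge x_0-1>0,
\end{equation}
where $\Psi$ is holomorphic for $x>0$, real for $s>0$, and satisfies
\begin{equation}\label{thorin}
\Psi''(s)=\sigma+\int_{[0,\infty)}\frac{\dd\rho(r)}{(s+r)^2},\qquad \lim_{x\to\infty}\Psi'(x)=\infty,
\end{equation}
with $\sigma\ge0$ and a positive measure $\rho$ for which the integral converges. The representation of $\Psi''$ is the one known from Thorin's generalized gamma convolutions \cite{Bondesson}. The condition on $\Psi'$ says that the radius of convergence is zero. The class includes the following series.
\begin{enumerate}
\item $\mu(s)=\Gamma(\nu s+a)$ with $\nu,a>0$. Here $\sigma=0$, and $\rho$ has unit masses at $(a+j)/\nu$, $j\ge0$.
\item $\mu(s)=\prod_i\Gamma(\nu_is+a_i)/\prod_l\Gamma(\nu_l's+a_l')$ with positive parameters and $\nu=\sum\nu_i-\sum\nu_l'>0$. By Stirling's formula this is a constant times $A^s\Gamma(\nu s+a)(1+O(1/s))$ with $A>0$ and $a$ real. If $a\le0$, compare with $s^{-m}\Gamma(\nu s+a+m)$, which adds a mass $m$ to $\rho$ at $r=0$. All divergent hypergeometric series with positive parameters are of this form.
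\item $\mu_j=(j!)^\nu$ with $\nu>0$ (see \cite{Berg}), and $\mu_j=\exp(j^{1+\varepsilon})$ with $0<\varepsilon\le1$. Here $\Phi$ is a probability measure under which $\log t$ is infinitely divisible. We have $\sigma=0$ except for $\varepsilon=1$, the log-normal case.
\item Series obtained from these through a factor that is bounded above and below in a half-plane, such as $\mu_j=j!\,(1+2^{-j-1})$.
\end{enumerate}

We record some consequences of the definition. Put $\chi(s)=\sigma+\int|s+r|^{-2}\dd\rho(r)$, which decreases in $x$ and in $|y|$. For $x>0$,
\begin{equation}\label{pick}
\Im\Psi'(s)=y\chi(s),\quad \Re\Psi'(s)\ge\Psi'(x),\quad |\Psi''(s)|\le\chi(s),\quad \Re\Psi''(s)\ge\chi(s)\cos(2\arg s).
\end{equation}
The function $\log(\mu e^{-\Psi})$ has bounded real part, so its derivative is $O(1/x)$. Hence
\begin{equation}\label{sigma}
\mu_{j-1}\mu_{j+1}/\mu_j^2\to e^\sigma\qquad(j\to\infty).
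\end{equation}
Since $\Psi'$ is unbounded, either $\sigma>0$ or $\rho$ has infinite mass. By the first relation in \eqref{pick}, $\mu(x_0+\ii y)$ then decays faster than any power of $y$. Thus $\Phi$ has a continuous density $w\not\equiv0$ on $(0,\infty)$.

\subsection{The Delta and the $d$ Transformation}

Fix $n\in\mathbb N_0$ and $\beta>0$. With the forward difference $\Delta$ acting on $n$, the two transformations are \cite{Weniger}
\begin{equation}
\delta_k^{(n)}=\frac{\Delta^k\{(\beta+n)_{k-1}f_n/\Delta f_n\}}{\Delta^k\{(\beta+n)_{k-1}/\Delta f_n\}},\qquad
d_k^{(n)}=\frac{\Delta^k\{(\beta+n)^{k-1}f_n/\Delta f_n\}}{\Delta^k\{(\beta+n)^{k-1}/\Delta f_n\}}.
\end{equation}
Let $P(s)=(s+\beta-1)_{k-1}$ for delta and $P(s)=(s+\beta-1)^{k-1}$ for Levin's transformation, and put
\begin{equation}\label{kernel}
B(s)=\frac{P(s)}{\Gamma(s-n)\Gamma(k+n+2-s)},\qquad
K(s)=\frac{\pi B(s)}{\sin\pi s}=\frac{(-1)^nP(s)}{(n+1-s)_{k+1}}.
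\end{equation}
Expanding the differences shows that $f-\delta_k^{(n)}$, respectively $f-d_k^{(n)}$, equals $N_k/D_k$, where
\begin{equation}\label{ND}
N_k=\sum_{j=n+1}^{n+k+1}(-1)^jB(j)\frac{I(j)}{\mu_j},\qquad
D_k=\sum_{j=n+1}^{n+k+1}\frac{B(j)}{\mu_jz^j}.
\end{equation}
The rational function $K$ is $O(s^{-2})$ at infinity and has residue $(-1)^jB(j)$ at $s=j$. We always write
\[
1/z=e^\lambda,\qquad \lambda=\ell+\ii\theta,\qquad \theta=-\arg z\in(-\pi,\pi).
\]

\section{Convergence Analysis of the Delta Summation}\label{sec:delta}

\subsection{Preliminaries}

In this section the series belongs to $\cT$ and $k$ is large. Our aim is to show that the error is governed by the number
\begin{equation}\label{V}
V=V_k=\Bigl(\frac1{\xi}+\Psi''(\xi)\Bigr)^{-1},\qquad\text{where $\xi=\xi_k\in(0,k)$ solves}\quad \xi^2e^{\Psi'(\xi)}=k^2-\xi^2 .
\end{equation}
By \eqref{thorin}, $\xi\to\infty$ and $\xi/k\to0$. Therefore $V\le\xi$, $V\to\infty$ if $\sigma=0$, and $V\to1/\sigma$ if $\sigma>0$.

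We keep $\ell$ in a fixed bounded interval. The letters $c$ and $C$ denote positive constants that do not depend on $k$, $s$ or $\ell$. We enlarge $x_0$ to a half-integer greater than $n+2$.

In the region $\Omega=\{x\ge x_0,\ |s|\le k/2\}$, Stirling's formula gives
\begin{equation}\label{G}
G_\lambda(s):=\frac{B(s)e^{\lambda s}}{\mu(s)}=g(s)e^{A(s)+\lambda s},
\end{equation}
with
\begin{align}
A(s)&=(k+s)\log(k+s)-(k-s)\log(k-s)-2s\log s-\Psi(s),\\
g(s)&=\frac{s^{n+2-\beta}(k+s)^{\beta-5/2}}{2\pi(k-s)^{n+3/2}}\,\frac{e^{\Psi(s)}}{\mu(s)}\,\bigl(1+O(1/s)\bigr).\label{g}
\end{align}
The amplitude $g$ is holomorphic and free of zeros. We shall use only that $|g(s)|$ is comparable to a power of $k$ times a power of $|s|$. The saddle points of the exponential factor solve $U(s)=\lambda$, where
\begin{equation}
U(s)=-A'(s)=2\log s+\Psi'(s)-\log(k^2-s^2).
\end{equation}

\subsection{The Paths of Integration}\label{sub:paths}

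Fix $\tau_0\in(0,\pi)$ and put $\kappa(s)=1/|s|+\chi(s)$, so that $\kappa(\xi)=1/V$. On the positive axis $\kappa$ decreases, and $\kappa(2x)\ge\kappa(x)/4$.

Let $s\in\Omega$ with $y\ge0$, $\alpha=\arg s$ and $\Im U(s)\le\tau_0$. Since $\arg(k^2-s^2)\le0$, \eqref{pick} gives
\begin{equation}\label{sector}
2\alpha+y\chi(s)\le\Im U(s)\le\tau_0 .
\end{equation}
Thus $s$ lies in the sector $\alpha\le\tau_0/2$, where $\kappa(s)\asymp\kappa(x)$. We claim that
\begin{equation}\label{key}
\Re U'(s)\asymp|U'(s)|\asymp\kappa(x).
\end{equation}
We have $U'=2/s+\Psi''+2s/(k^2-s^2)$. The last term is $O(1/s)$ and has nonnegative real part. Hence $|U'|\le C\kappa$, and for $\alpha\le\pi/6$ the lower bound follows from \eqref{pick}. For $\alpha\ge\pi/6$, \eqref{sector} gives $\kappa\le C/y$, while
\[
y\Re U'\ge\sin2\alpha+y\chi\cos2\alpha .
\]
If $\alpha\le\pi/4$, the right-hand side is at least $\sqrt3/2$. Otherwise put $\eta=\pi-2\alpha\in[\pi-\tau_0,\pi/2]$. Then $y\chi\le\eta$ by \eqref{sector}, and the right-hand side is at least $\sin\eta-\eta\cos\eta\ge c$. This proves \eqref{key}.

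Choose a half-integer $X\asymp k$ so small that $\Omega$ contains all $s$ with $x_0\le x\le X$ and $|\arg s|\le\tau_0/2$. By \eqref{sector} and \eqref{key}, for such $x$ and $0\le\tau\le\tau_0$ the equation $\Im U(x+\ii y)=\tau$ has exactly one solution $y=Y_\tau(x)$ in this sector, and
\begin{equation}\label{Y}
Y_\tau(x)\asymp\tau/\kappa(x),\qquad Y_\tau'=-\Im U'/\Re U'=O(1).
\end{equation}
Let $\Gamma_\tau$ be the graph of $Y_\tau$, oriented from left to right, and let $\Gamma_{-\tau}$ be its mirror image.

Along $\Gamma_\tau$ we have $\mathrm{d}\Re U/\mathrm{d}x=|U'|^2/\Re U'\asymp\kappa(x)$. Moreover $\Re U$ runs from $-2\log k+O(1)$ to at least $\Psi'(X)-C$. So for each $\Lambda=\ell+\ii\tau$ with $|\tau|\le\tau_0$ there is exactly one point $S=S(\Lambda)$ on $\Gamma_\tau$ with $U(S)=\Lambda$. It depends holomorphically on $\Lambda$, and $S(0)=\xi$. From $|S'|=1/|U'(S)|\le C|S|$ we get $\Re S\asymp|S|\asymp\xi$, and then $|S'|\asymp V$. Put
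\begin{equation}
F(\Lambda)=A(S)+\Lambda S,\qquad W(\Lambda)=|g(\xi)|\,e^{\Re F(\Lambda)} .
\end{equation}
Then $F'=S$, and $W$ is even in $\tau$. Since $\Im S\asymp\tau V$ for $\tau\ge0$ by \eqref{Y},
\begin{equation}\label{gap}
\log\frac{W(\ell+\ii\theta)}{W(\ell+\ii\tau)}\asymp(\tau^2-\theta^2)V\qquad(|\theta|\le\tau\le\tau_0).
\end{equation}

On $\Gamma_\tau$ the function $E(x)=\Re[A(s)+\Lambda s]$ satisfies $E'=\ell-\Re U$, hence $-E''\asymp\kappa(x)$. With $x_*=\Re S$ this yields
\begin{equation}\label{gauss}
E(x)\le\Re F(\Lambda)-\frac cV\min\{(x-x_*)^2,\ \xi|x-x_*|\}.
\end{equation}
The quantities $|g(s)/g(\xi)|$ and $(1+|y|)/V$ are bounded by $C\max(x/\xi,\xi/x)^C$. Because $V\le\xi$, these factors are absorbed by \eqref{gauss}. Therefore
\begin{equation}\label{major}
\int_{\Gamma_\tau}(1+|y|)\,|G_\Lambda|\,|\mathrm{d}s|+\sum_{s\in\Gamma_\tau,\ 2x\in\mathbb Z}(1+|y|)\,|G_\Lambda(s)|\le CV^{3/2}W(\Lambda).
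\end{equation}
Cauchy's estimates give $U''=O(1/(V\xi))$ and $g'/g=O(1/\xi)$ for $|s-S|\le c\xi$. If $V\to\infty$, we may thus substitute $x=x_*+uV^{1/2}$ and apply dominated convergence, with the majorant supplied by \eqref{gauss}. This gives, uniformly in $\Lambda$,
\begin{equation}\label{laplace}
\int_{\Gamma_\tau}G_\Lambda\dd s=(1+o(1))\,g(S)\,e^{F(\Lambda)}\Bigl(\frac{2\pi}{U'(S)}\Bigr)^{1/2}.
\end{equation}

It remains to deal with the two ends of the range. For bounded $s$, the functions $B$ and $K$ are $O(k^C)$ away from the poles of $K$. Next let $x_1=n+k+\frac32$. Suppose that $X\le x\le x_1$ and $|y|\le1$, or that $x=X$ and $|y|\le Y_{\tau_0}(X)$. Then $\Re\Psi(s)\ge\Psi(x)-Ck$ by \eqref{pick} and \eqref{sector}. The functions $B(s)$ and $e^{\lambda s}$ are bounded by $C^k$, and so is $K(s)$ at distance at least $\frac12$ from its poles. Since $\Psi(x)/k\to\infty$ here, both ends contribute $O(k^C)$ to all sums and integrals below. This is negligible: for each fixed $x$ we have $\Re F(\Lambda)\ge E(x)=2x\log k+O(1)$, so $W(\Lambda)$ grows faster than every power of $k$.

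\subsection{Absence of Spurious Poles}\label{sub:den}

Let $\sigma=0$, and let $z$ range over a compact subset of the cut plane. Choose $\tau_0<\pi$ larger than all values of $|\theta|$. The residue theorem for $G_\lambda(s)\cot\pi s$ gives
\begin{equation}\label{plana}
\sum_{x_0<j<X}G_\lambda(j)=\int_{x_0}^XG_\lambda\dd s+\sum_\pm\int_{\pm}\frac{G_\lambda(s)\,e^{\pm2\pi\ii s}}{1-e^{\pm2\pi\ii s}}\dd s,
\end{equation}
where the last two paths run from $x_0$ to $X$ in the upper and the lower half-plane. We move the first path to $\Gamma_\theta$ and the other two to $\Gamma_{\pm\tau_0}$, adding vertical segments at the ends. On $\Gamma_{\pm\tau_0}$ we have $|y|\ge c$ and $|G_\lambda e^{\pm2\pi\ii s}|\le|G_{\ell\pm\ii\tau_0}|$. By \eqref{major} and \eqref{gap}, the last two integrals are $O(e^{-cV}W(\lambda))$. Hence \eqref{laplace} yields
\begin{equation}\label{den}
D_k=(1+o(1))\,g(S)\,e^{F(\lambda)}\Bigl(\frac{2\pi}{U'(S)}\Bigr)^{1/2},\qquad |D_k|\asymp V^{1/2}W(\lambda),
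\end{equation}
with $S=S(\lambda)$. In particular, $\delta_k^{(n)}$ has no poles in the compact set when $k$ is large.

\subsection{Integral Representation for the Numerator}\label{sub:num}

Now $\sigma\ge0$ and $\theta\in(-\pi,\pi)$ are arbitrary. Fix $\tau\in(0,\tau_0]$ and consider the following path in the upper half-plane. It rises vertically from $x_0$ to $\Gamma_\tau$, follows $\Gamma_\tau$, moves vertically to $X+\ii$, runs horizontally to $x_1+\ii$, and descends to $x_1$. Together with a path of the same kind in the lower half-plane, possibly with another value of $\tau$, it forms a closed contour. Up to the terms with $j<x_0$,
\[
N_k=\frac1{2\pi\ii}\oint K(s)\frac{I(s)}{\mu(s)}\dd s .
\]
At each point of the contour we insert \eqref{rec} with $M=\min(\lfloor x-x_0\rfloor,\,x_1-x_0-1)$. Then $s-M$ lies in the strip $\Sigma=\{x_0\le\Re u\le x_0+1\}$.

The $m$th term of the sum in \eqref{rec} is present exactly on the arc of the contour where $x\ge x_0+m$. Let $s_m=x_0+m+\ii y_m$ be the upper endpoint of this arc. The function $K(s)\mu(s-m)/\mu(s)$ is $O(s^{-2})$ for $x\ge x_0+m$, by \eqref{class} and the second relation in \eqref{pick}. Its poles in this half-plane lie inside the contour. We may therefore replace the arc by the two vertical rays that lead from its endpoints to infinity.

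Two monotonicity properties control the upper ray $s=x+\ii y$, $x=x_0+m$, $y\ge y_m$. First,
\[
\frac{\partial}{\partial y}\Re[\Psi(s-m)-\Psi(s)]=y\,[\chi(s)-\chi(s-m)]\le0,
\]
so $|\mu(s-m)/\mu(s)|$ is at most $C$ times its value at $s_m$. Second, set aside the poles $x\pm\frac12$ of $K$. Denote the other poles, in increasing order, by $j_0,\dots,j_{k-2}$, so that $n+1+i\le j_i\le n+3+i$. Since $x>n+2$, we have $|x-j_i|\le x+\beta-1+i$. Each factor $|s+\beta-1+i|/|s-j_i|$ of $|K|$ is therefore nonincreasing in $y$, and
\[
\int_{y_m}^\infty|K(s)|\dd y\le|K(s_m)|\int_{y_m}^\infty\frac{y_m^2+1/4}{y^2+1/4}\dd y\le C(1+y_m)|K(s_m)| .
\]
The lower ray is treated in the same way. Using $|1+zt|\ge(\pi-|\theta|)/\pi$ at the ends of the contour, we arrive at
\begin{gather}
N_k=N^++N^-+O\bigl(k^C/(\pi-|\theta|)\bigr),\notag\\
N^+=-\frac1{2\pi\ii}\int_{\Gamma_\tau}\frac{K(s)I(s-M)}{(-z)^M\mu(s)}\dd s
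+O\Biggl(\sum_{x_0+m<X}(1+y_m)\Bigl|\frac{K(s_m)\mu(s_m-m)}{z^m\mu(s_m)}\Bigr|\Biggr).\label{rep}
\end{gather}
Here $N^-$ is the corresponding expression for the lower half-plane, with the opposite sign in front of the integral.

On $\Gamma_\tau$ we have $|K|\le C|B|e^{-\pi y}$, and so
\begin{equation}\label{pointwise}
\bigl|K(s)z^{-M}/\mu(s)\bigr|\le C\,|G_{\ell+\ii\tau}(s)|\,e^{(\tau-\pi)y}.
\end{equation}
Together with \eqref{major}, this proves the implication
\begin{equation}\label{impl}
|I(u)|+|\mu(u)|\le Je^{(\pi-\tau)\Im u}\ \ (u\in\Sigma,\ \Im u\ge0)\quad\Longrightarrow\quad|N^+|\le CJV^{3/2}W(\ell+\ii\tau),
\end{equation}
and its counterpart for $N^-$. As $\tau<\pi$, the hypothesis holds with $J=C/(\pi-|\theta|)$. Thus
\begin{equation}\label{num}
|N_k|\le\frac{CV^{3/2}W(\ell+\ii\tau)}{\pi-|\theta|}\qquad(|\theta|<\pi).
\end{equation}

\subsection{Two-Sided Estimate of the Delta Convergence Rate}

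Let $\sigma=0$. We take $\tau=\tau_0$ in \eqref{num}, divide by \eqref{den}, and use \eqref{gap}. On every compact subset of the cut plane this gives
\begin{equation}\label{upper}
|\delta_k^{(n)}-f|\le e^{-cV}.
\end{equation}

We now prove a lower bound of the same form for all $\sigma\ge0$. We use the two-constants theorem \cite[\S4.3]{Ransford} in the following form. If a holomorphic function is bounded by $M_1$ in a bounded domain, and by $M_0\le M_1$ on a closed disc or segment in that domain, then it is bounded by $M_0^\omega M_1^{1-\omega}$ on any given compact subset. The exponent $\omega>0$ depends only on the sets.

Put $\zeta=-1/z$ and $j=\lfloor\xi\rfloor$. We regard $\tilde D=z^jD_k/W(0)$ and $\tilde N=z^jN_k/W(0)$ as functions of $\zeta$. We have $F(\ell)=F(0)+\xi\ell+O(V)$ and $V\ge c$. Hence \eqref{major} and \eqref{num} give, on any fixed annulus around the origin,
\begin{equation}\label{tilde}
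|\tilde D|\le e^{CV},\qquad|\tilde N|\le e^{CV}/|\arg\zeta|\qquad(0<|\arg\zeta|\le\pi).
\end{equation}
The constant term of the Laurent polynomial $\tilde D$ has modulus $|G_0(j)|/W(0)\ge c$. So $|\tilde D|\ge c$ somewhere on the unit circle.

Choose an interval $[t_0-h,t_0+h]\subset(0,\infty)$ and an angle $\vartheta$ such that $\Re(e^{\ii\vartheta}w)\ge c$ on the interval. By the two-constants theorem, $|\tilde D|\ge e^{-CV}$ at some point of its middle half. By Cauchy's estimate for $\tilde D'$, such a bound persists on a subinterval of length $e^{-CV}$. With
\[
T(\zeta)=\overline{\tilde D(\bar\zeta)}\,\Bigl(1-\frac{(\zeta-t_0)^2}{h^2}\Bigr)^{\lceil V\rceil+1}
\]
it follows that, for some constant $C_1$,
\begin{equation}\label{test}
e^{-C_1V}\le\Bigl|\int_{t_0-h}^{t_0+h}\tilde D\,T\,w\dd t\Bigr|=\Bigl|\frac1{2\pi\ii}\oint_{|\zeta-t_0|=h}\tilde N\,T\,\frac{\mathrm{d}\zeta}\zeta\Bigr| .
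\end{equation}
The equality holds because $f\tilde D-\tilde N$ is a Laurent polynomial and $f=\zeta\int(\zeta-t)^{-1}\dd\Phi(t)$. The integrations may be interchanged since $T$ vanishes at $t_0\pm h$.

On the circle $\zeta=t_0+he^{\ii\phi}$ we have $|T|\le e^{CV}|2\sin\phi|^{\lceil V\rceil+1}$. By \eqref{tilde}, the arcs $|\sin\phi|\le\varepsilon$ contribute at most $e^{CV}(2\varepsilon)^V$ to \eqref{test}. We fix $\varepsilon$ so small that this is less than $\frac12e^{-C_1V}$.

Suppose now that $|\delta_k^{(n)}-f|\le e^{-C_2V}$ on a given closed disc in the cut plane. Then $|\tilde N|\le e^{(C-C_2)V}$ on that disc. By the two-constants theorem, $|\tilde N|\le e^{(C-\omega C_2)V}$ on the remaining arcs, where $C$ and $\omega$ do not depend on $C_2$. For large $C_2$ this contradicts \eqref{test}. Together with \eqref{upper} and \eqref{sigma}, this proves our main result.

\begin{theorem}\label{thm:main}
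Let the series belong to $\cT$, let $n\in\mathbb N_0$ and $\beta>0$, and define $V_k$ by \eqref{V}. Then $\delta_k^{(n)}\to f$ locally uniformly in $\mathbb C\setminus(-\infty,0]$ if and only if
\[
\lim_{j\to\infty}\mu_{j-1}\mu_{j+1}/\mu_j^2=1 .
\]
If this condition holds, then $V_k\to\infty$, and for every closed disc $Z$ in the cut plane there are $c,C>0$ such that
\[
e^{-CV_k}\le\max_{z\in Z}\bigl|\delta_k^{(n)}-f(z)\bigr|\le e^{-cV_k}\qquad\text{for all large }k .
\]
If it fails, no subsequence of $\delta_k^{(n)}$ converges to $f$ uniformly on any disc.
\end{theorem}

For $\mu_j=\Gamma(\nu j+a)$ and $\mu_j=(j!)^\nu$ we have $V_k\asymp k^{2/(\nu+2)}$, for every $\nu>0$. For $\mu_j=\exp(j^{1+\varepsilon})$ with $0<\varepsilon<1$ we have $V_k\asymp(\log k)^{(1-\varepsilon)/\varepsilon}$, and convergence is lost exactly at $\varepsilon=1$. Thus delta works far beyond Carleman's condition. When the moment problem is indeterminate, it selects the measure whose Mellin transform satisfies \eqref{class}.

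\section{Asymptotic Estimates for Coefficients of Gamma Type}\label{sec:gamma}

\subsection{Arbitrary Orders of Divergence}

We now fix $z$ and assume that, for some $\nu>0$ and $a\in\mathbb R$,
\begin{equation}\label{gammatype}
\mu(s)=h(s)\,\Gamma(\nu s+a),\qquad|h(s)|\asymp1\ \ (x\ge x_0-1),\qquad\lim_{x\to\infty}h(x)\ \text{exists}.
\end{equation}
Such a series belongs to $\cT$. After rescaling $z$, all quotients of gamma functions from Section~\ref{sec:setting} are included. By Vitali's theorem, $h$ tends to its limit uniformly in every sector $|\arg s|\le\pi/2-\varepsilon$. Put
\[
p=\nu+2,\qquad b=n+3-\beta-a,\qquad S_0=\bigl(k^2/(\nu^\nu z)\bigr)^{1/p}.
\]

In the splitting \eqref{G} we now take $\Psi(s)=\nu s\log(\nu s)-\nu s$. This only changes the power of $s$ in $g$. For this $\Psi$ we have $\Im U\ge p\arg s$ when $y\ge0$, and $\Re U'\ge p\Re(1/s)$, throughout $\Omega$. Hence \eqref{key} holds for every $\tau_0<p\pi/2$, with the sector $|\arg s|\le\tau_0/p$. The rest of Section~\ref{sub:paths}, and \eqref{rep}--\eqref{impl}, then hold for such $\tau_0$ with the same proofs. We have $V\asymp\xi\asymp|S_0|$, and $Y_\tau(x)\asymp x$ for fixed $\tau>0$. Expanding $A$ in powers of $s/k$ gives
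\begin{equation}\label{Fexp}
S(\lambda)=S_0\bigl(1+O(S_0^2/k^2)\bigr),\qquad F(\lambda)=pS_0-\frac{S_0^3}{3k^2}+O(S_0^5/k^4).
\end{equation}
The same formulas hold at $\lambda\pm2\pi\ii$, with $S_0e^{\pm2\pi\ii/p}$ in place of $S_0$, whenever $|\theta\pm2\pi|<p\pi/2$. By \eqref{g}, the factor in front of $e^F$ in \eqref{laplace} is asymptotic to $S^b$ times a quantity independent of $\Lambda$.

The density $w(t)=\frac1{2\pi\ii}\int\mu(s)t^{-s-1}\dd s$ continues holomorphically to the sector $|\arg t|<\nu\pi/2$ on the Riemann surface of the logarithm. In closed subsectors it is $O(|t|^{-x-1})$ for every $x\ge x_0-1$. So we may rotate the path in $I(u)$ through an angle $\phi<\nu\pi/2$. The first pole that we meet is $t_+=e^{\lambda+\ii\pi}$. For $u\in\Sigma$ and $\Im u\ge0$ this gives
\begin{equation}\label{rot}
I(u)=O(e^{-\phi\Im u})+\begin{cases}0,&0<\phi<\pi+\theta,\\ (2\pi\ii/z)\,t_+^u\,w(t_+),&\pi+\theta<\phi<3\pi+\theta .\end{cases}
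\end{equation}
Also $\mu(u)=O(e^{-\phi\Im u})$. For $\Im u\le0$ the relevant pole is $t_-=e^{\lambda-\ii\pi}$, and its residue enters with the opposite sign.

Suppose that $\pi+\theta<\nu\pi/2$. We take $\tau=2\pi+\theta$ in \eqref{rep} and use the second case of \eqref{rot}. The $M$-dependence of the pole term cancels, because $(-z)^{-M}=t_+^M$. Moreover $K=-2\pi\ii Be^{\ii\pi s}(1+O(e^{-2\pi y}))$. By \eqref{pointwise}, all the remaining terms of \eqref{rep} are bounded by those in \eqref{major} times $e^{-cy}$. Since $y\asymp x$, \eqref{gauss} shows that they contribute $O(e^{-c\xi}W(\lambda+2\pi\ii))$. The lower half-plane is treated in the same way. Thus, whenever $\pi\pm\theta<\nu\pi/2$,
\begin{equation}\label{Npm}
N^\pm=\pm\frac{2\pi\ii}z\,w(t_\pm)\int_{\Gamma_{\theta\pm2\pi}}G_{\lambda\pm2\pi\ii}\dd s+O\bigl(e^{-c\xi}W(\lambda\pm2\pi\ii)\bigr).
\end{equation}

If $\theta=0$ and $\nu>2$, we use both formulas. If $\theta>0$ and $\pi-\theta<\nu\pi/2$, we use \eqref{Npm} for $N^-$. For $N^+$ we then choose $\tau$ between $2\pi-\theta$ and $\min(2\pi+\theta,p\pi/2)$. The first case of \eqref{rot}, together with \eqref{impl} and \eqref{gap}, gives $N^+=O(e^{-c\xi}W(\lambda-2\pi\ii))$. The case $\theta<0$ is symmetric.

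Finally, if $\pi-|\theta|\ge\nu\pi/2$, then \eqref{impl} applies in both half-planes with any $\tau<p\pi/2$. Letting $\tau\to p\pi/2$ and using \eqref{Fexp}, we get $|N_k|\le e^{o(|S_0|)}$. Division by \eqref{den} gives the following result.

\begin{theorem}\label{thm:gamma}
Assume \eqref{gammatype}, and let $n\in\mathbb N_0$, $\beta>0$ and $z\in\mathbb C\setminus(-\infty,0]$.

\textup{(a)} If $\pi-|\arg z|<\nu\pi/2$, which holds for all $z$ when $\nu>2$, then
\begin{equation}\label{sharp}
f(z)-\delta_k^{(n)}=\frac{2\pi\ii}z\sum_\pm\pm\Bigl[e^{\pm2\pi\ii b/p}\,w\bigl(e^{\pm\ii\pi}/z\bigr)+o(1)\Bigr]e^{F(\lambda\pm2\pi\ii)-F(\lambda)} .
\end{equation}
Both signs are taken if $z>0$, and only the sign of $\arg z$ otherwise. The exponent equals $pS_0(e^{\pm2\pi\ii/p}-1)$, up to a term $o(1)$ if $\nu\ge1$ and up to a factor $1+o(1)$ if $\nu<1$.

\textup{(b)} For all other $z$, $\ \log|\delta_k^{(n)}-f(z)|\le-(p+o(1))\Re S_0$.
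\end{theorem}

For $\nu=1$ the cubic term in \eqref{Fexp} does not tend to zero, but it is $2\pi\ii$-periodic in $\lambda$ and cancels in \eqref{sharp}.

For $\mu(s)=\Gamma(\nu s+a)$ with $a>0$ the density is $w(t)=\nu^{-1}t^{a/\nu-1}\exp(-t^{1/\nu})$, which has no zeros. For $\nu=3$ and $z>0$, for example, the decay factor is $\exp\{-5(1-\cos\frac{2\pi}5)(k^2/(27z))^{1/5}\}$. For $\nu=2$, $a=1+q$, $n=0$ and $\beta=1+q/2$, the two terms of \eqref{sharp} combine to
\[
-2\pi z^{-(q+1)/2}e^{-4S_0}\sin\bigl(4S_0-z^{-1/2}-\pi q/4\bigr).
\]
In the present normalization, this is the formula derived in \cite{Borghi26} for $z>0$. Part (a) proves it for all nonreal $z$, as conjectured there.

\subsection{The Euler Series}

Let $\mu(s)=\Gamma(s+1)$, so that $f$ is the Euler integral $\cE$. The integral and the series for the incomplete gamma function \cite[Eqs.\ (8.6.4) and (8.7.1)]{NIST} give
\[
\frac{I(s)}{\Gamma(s+1)}=\frac{e^{1/z}}z\,\Gamma(-s)e^{\lambda s}-\sum_{m=1}^\infty\frac{z^{-m}}{(-s)_m}.
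\]
The sum is bounded at distance at least $\frac12$ from $\mathbb N_0$. Let $\mathcal H$ be a positively oriented loop around $[0,\infty)$. Since $K=O(s^{-2})$, the residue theorem gives $N_k=\frac1{2\pi\ii}\int_{\mathcal H}K(s)I(s)\dd s/\Gamma(s+1)$. The sum over $m$ does not contribute, as we see by closing the loop to the left. Hence, for both transformations,
\begin{equation}\label{hankel}
N_k=\frac{e^{1/z}}{2\pi\ii z}\int_{\mathcal H}K(s)\,\Gamma(-s)\,e^{\lambda s}\dd s .
\end{equation}
In Appendix~\ref{app} we deduce from \eqref{hankel} that \eqref{sharp} remains true for the Euler series when $|\arg z|\le\pi/2$, with both signs taken. So for all $n$, $\beta$ and all $z$ in the cut plane, with $S_0=k^{2/3}z^{-1/3}$,
\begin{equation}\label{euler}
\delta_k^{(n)}-\cE(z)=\frac{4\pi}z\,e^{1/z-9S_0/2}\Bigl[\sin\Bigl(\frac{3\sqrt3}2S_0+\frac{2\pi}3(n+2-\beta)\Bigr)+o\bigl(e^{3\sqrt3|\Im S_0|/2}\bigr)\Bigr].
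\end{equation}
The case $n=0$, $\beta=1$ is the formula of Borghi and Weniger \cite{BW}.

\section{Convergence Analysis for Levin's Transformation}\label{sec:levin}

We keep $\mu(s)=\Gamma(s+1)$ and take $P(s)=(s+\beta-1)^{k-1}$. In this section $z$ lies in a compact subset of the cut plane, and
\[
L=\log k,\qquad\xi=k/L,\qquad V=k/L^2,\qquad e^{A(s)}=B(s)/\Gamma(s+1).
\]
By the reflection formula, the integrand of \eqref{hankel} is $-\pi^2e^{A(s)+\lambda s}/\sin^2\pi s$. The terms of $D_k$ are $e^{A(j)+\lambda j}$.

We first localize. Let $\mathcal H$ consist of the lines $y=\pm1$, joined at $x=-\frac12$. For $1\le x\le k$, Stirling's formula bounds both the integrand and the terms of $D_k$ by
\[
k^C(x+C)^k(Ck/x^2)^x/k!\,.
\]
For $x\le1$ they are at most $C^k/k!$, and for $x\ge k$ at most $(C/k)^x$. With $x=u\xi$, the displayed bound is
\[
L^{-k}\exp\bigl\{k\,[\,1+\log(u+o(1))-u+o(1+u)\,]\bigr\}.
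\]
Hence everything outside $\xi/2\le x\le2\xi$ contributes $O(L^{-k}e^{-ck})$. We round the ends of this interval to half-integers.

In the rectangle $\xi/2\le x\le2\xi$, $|y|\le10V$, the function $U=-A'$ satisfies
\begin{align*}
U(s)&=-\frac{k-1}{s+\beta-1}+\psi(s-n)+\psi(s+1)-\psi(k+n+2-s)=L-\frac ks+O(\log L),\\
U'(s)&=\frac k{s^2}\bigl(1+O(1/L)\bigr),\qquad U''(s)=O\Bigl(\frac1{V\xi}\Bigr),
\end{align*}
where $\psi$ is the digamma function. For real $\Lambda=\ell$, the equation $U(S)=\Lambda$ has a unique real solution $S\sim\xi$. It continues to $|\Im\Lambda|\le3\pi$, with $S\sim\xi$ and $S'=1/U'(S)\sim V$. The function $F(\Lambda)=A(S)+\Lambda S$ has $F'=S$, and therefore
\begin{equation}\label{FLevin}
F(\ell)=-k\log L+o(k),\qquad\Re F(\ell+\ii\tau)=F(\ell)-\bigl(\tfrac12\tau^2+o(1)\bigr)V .
\end{equation}
On the horizontal segment through $S(\Lambda)$, the second derivative of $-\Re[A+\Lambda s]$ is comparable to $1/V$. Laplace's method on this segment gives
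\[
\int e^{A+\Lambda s}\dd s=(1+o(1))(2\pi V)^{1/2}e^{F(\Lambda)} .
\]
On the vertical sides of the rectangle, $\Re[A+\Lambda s]$ varies by only $O(V)=o(k)$. These sides therefore also contribute $O(L^{-k}e^{-ck})$.

For $D_k$ we apply the summation formula \eqref{plana} on the interval $[\xi/2,2\xi]$, with the horizontal segments through $S(\lambda)$ and $S(\ell\pm\ii\pi)$. As in Section~\ref{sub:den}, the first integral dominates, and
\begin{equation}\label{DLevin}
D_k=(1+o(1))(2\pi V)^{1/2}e^{F(\lambda)} .
\end{equation}
In \eqref{hankel} we move the two halves of $\mathcal H$ to the segments through $S(\lambda\pm2\pi\ii)$. There $1/\sin^2\pi s=-4e^{\pm2\pi\ii s}(1+O(e^{-cV}))$. This yields
\begin{equation}\label{levinerr}
\cE(z)-d_k^{(n)}=\frac{2\pi\ii}z\,e^{1/z}\sum_\pm\pm(1+o(1))\,e^{F(\lambda\pm2\pi\ii)-F(\lambda)} .
\end{equation}
By \eqref{FLevin}, the two exponentials have modulus $\exp\{-(2\pi(\pi\pm\theta)+o(1))V\}$. For $\theta\ne0$ one of them dominates.

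For $\theta=0$ they are complex conjugates, and the sum in \eqref{levinerr} is $2\ii(\sin\Theta_k+o(1))$ times their modulus. The phase is
\[
\Theta_k=\Im F(\ell+2\pi\ii)=\int_0^{2\pi}\Re S(\ell+\ii\tau)\dd\tau\sim2\pi\xi .
\]
Treating $k$ as a continuous variable, we find $\partial_kS=-\partial_kU/U'=O(1/L)$. So $\Theta_k\to\infty$ while $\Theta_{k+1}-\Theta_k\to0$, and $|\sin\Theta_k|\ge\frac12$ for infinitely many $k$. We have proved the following theorem.

\begin{theorem}\label{thm:levin}
For all $n\in\mathbb N_0$ and $\beta>0$, Levin's $d$ transformation sums the Euler series to $\cE(z)$, locally uniformly in the cut plane. The error is given by \eqref{levinerr}, and
\[
\limsup_{k\to\infty}\frac{(\log k)^2}k\,\log\bigl|d_k^{(n)}-\cE(z)\bigr|=-2\pi\bigl(\pi-|\arg z|\bigr).
\]
For nonreal $z$ the upper limit is a limit.
\end{theorem}

This confirms the numerical observation in \cite{BW} that Levin's transformation is eventually faster than delta on the Euler series. The fitted exponent $3/4$ is not the asymptotic one, however. The local exponent of $k/\log^2k$ is $1-2/\log k$, which tends to $1$ very slowly.

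\section{Stieltjes Series That Are Not Summed}\label{sec:div}

Consider the positive densities $w(t)=e^{-t}+\Re e^{-t/q}$ with $q=1/(2+\ii)$ or $q=1/2$. Their moments are $\mu_j=j!\,(1+e_j)$, where $e_j=\Re q^{j+1}$. Both series satisfy Carleman's condition, so both are Pad\'e summable. Fix $z$ in the cut plane, and mark the quantities that belong to the Euler series by a superscript $E$. Applying \eqref{rec} with $M=j$ to both series, we obtain
\begin{align}
\varphi_j:=\frac{I(j)}{\mu_j}-\frac{I^E(j)}{j!}
&=-\sum_{m=1}^j\frac{(j-m)!}{(-z)^mj!}\,\frac{e_{j-m}-e_j}{1+e_j}+O\Bigl(\frac{C^j}{j!}\Bigr)\notag\\
&=\frac{\Re[(1-q)q^j]}{zj}+O\Bigl(\frac{|q|^j}{j^2}\Bigr).\label{phi}
\end{align}

Put $\gamma=n+\beta$. Let $Q_k$ be the sum $(-1)^{n+1}(N_k-N_k^E)$ from \eqref{ND} without the term $j=n+1$. The omitted term is $O(k^C)$ for delta and $O(C^k/k!)$ for Levin's transformation. We put $j=n+1+i$ and sum over $k$ first, using the binomial or the exponential series. For small $v$ this gives, in the two cases,
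\begin{align}
\sum_{k\ge1}Q_kv^k&=(1-v)^{1-\gamma}H\Bigl(\frac{-v}{(1-v)^2}\Bigr),&H(\zeta)&=\sum_{i\ge1}\frac{(i+\gamma)_{i-1}}{i!}\,\varphi_{n+1+i}\,\zeta^i,\label{gen1}\\
\sum_{k\ge1}Q_kv^k&=e^{\gamma v}H(-ve^v),&H(\zeta)&=\sum_{i\ge1}\frac{(i+\gamma)^{i-1}}{i!}\,\varphi_{n+1+i}\,\zeta^i.\label{gen2}
\end{align}
Since $\mu_j\ge j!/2$, we have $|D_k(z)|\le2D_k^E(|z|)$. By Theorems~\ref{thm:main} and~\ref{thm:levin}, also $N_k^E=O(D_k^E(|z|))$. An index $k$ with $D_k(z)=0$ is counted below as an infinite value of the transformation.

First take delta and $q=1/(2+\ii)$. Suppose that $\limsup|\delta_k^{(n)}|^{1/k}\le1$. By \eqref{den} and \eqref{Fexp}, $D_k^E(|z|)=e^{o(k)}$. So the left-hand side of \eqref{gen1} converges for $|v|<1$. The map $v\mapsto-v/(1-v)^2$ takes this disc conformally onto $\mathbb C\setminus[\frac14,\infty)$, and $H$ continues holomorphically to that domain. By \eqref{phi}, however, the $i$th coefficient of $H$ is
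\[
i^{-5/2}\bigl[c_1(4q)^i+c_2(4\bar q)^i+O(|4q|^i/i)\bigr],\qquad c_1\ne0 .
\]
Let $\zeta$ approach $1/(4q)=(2+\ii)/4$ radially. The contribution of the first term to $H''(\zeta)$ is unbounded. That of the second term is bounded by Abel summation, and that of the remainder converges absolutely. So $H$ is singular at a nonreal point, a contradiction.

Now take Levin's transformation and $q=1/2$. Suppose that $\limsup|d_k^{(n)}|^{1/k}<\infty$. By \eqref{FLevin} and \eqref{DLevin}, $D_k^E(|z|)^{1/k}\to0$. So \eqref{gen2} shows that $H(-ve^v)$ extends to an entire function of $v$. By \eqref{phi}, the radius of convergence of $H$ is exactly $2/e$. The inverse of $\zeta=-ve^v$ with $v(0)=0$ is holomorphic in $\mathbb C\setminus[1/e,\infty)$, and it continues across $(1/e,\infty)$ from above. Composing it with the entire function, we see that $H$ is regular at every point of its circle of convergence. This is impossible.

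\begin{theorem}\label{thm:div}
Let $n\in\mathbb N_0$, $\beta>0$ and $z\in\mathbb C\setminus(-\infty,0]$ be arbitrary.

\textup{(a)} For the Stieltjes series with density $e^{-t}+e^{-2t}\cos t$, we have $\limsup_k|\delta_k^{(n)}|^{1/k}>1$.

\textup{(b)} For the Stieltjes series with density $e^{-t}+e^{-2t}$, we have $\limsup_k|d_k^{(n)}|^{1/k}=\infty$.
\end{theorem}

The series in (b) belongs to $\cT$ with $\sigma=0$, so delta sums it by Theorem~\ref{thm:main}.

\section{Conclusions and Outlook}\label{sec:concl}

The convergence theory of the delta transformation differs in kind from that of Pad\'e approximants. Positivity and Carleman's condition are not sufficient, by Theorem~\ref{thm:div}, and they are not necessary, by Theorem~\ref{thm:main}. In the class $\cT$ the only obstruction is a Gaussian factor in the coefficients, and the single number $V_k$ determines the order of the logarithm of the error. Levin's transformation is faster on the Euler series, but an exponentially small relative change of the coefficients can make it diverge.

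Three questions remain open. We have no criterion for delta summability that covers all Stieltjes series. In the sector of Theorem~\ref{thm:gamma}(b) the constant in the exponent is only bounded, and the Euler series shows that the bound is not always attained. Finally, we do not know whether the perturbation series of the anharmonic oscillators belong to $\cT$. The behavior in Theorem~\ref{thm:div}(b) resembles that observed numerically for the quartic oscillator \cite{WCV}. This suggests that exponentially small corrections to the large-order behavior cause the divergence of Levin's transformation there, but we have not proved it.

\appendix
\section{The Delta Error of the Euler Series in the Right Half-Plane}\label{app}

Let $|\theta|\le\pi/2$, $S_0=k^{2/3}z^{-1/3}$, $R=|S_0|$ and $b=n+2-\beta$. In \eqref{hankel} we put $s=-u$, apply the reflection formula to the factor $1/\Gamma(s+\beta-1)$ of $K$, and split the sine into exponentials. This gives
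\begin{gather*}
N_k=\frac{(-1)^{n+1}e^{1/z}}{2\pi\ii z}\sum_\pm\pm e^{\pm\ii\pi(\beta-1)}J_\pm,\\
J_\pm=\frac1{2\pi\ii}\int\frac{\Gamma(k+\beta-2-u)}{\Gamma(k+n+2+u)}\,\Gamma(u)\Gamma(u+n+1)\Gamma(u+2-\beta)\,e^{-(\lambda\pm\ii\pi)u}\dd u .
\end{gather*}
The path is a positively oriented loop from $-\infty$ around the poles of the last three gamma functions. For $|u|\asymp R$, away from the negative axis, the integrand is
\[
(1+o(1))\,(2\pi)^{3/2}k^{\beta-n-4}u^{b-1/2}e^{u^3/(3k^2)}\exp\{3u\log(u/u_\pm)-3u\},\qquad u_\pm=S_0e^{\pm\ii\pi/3}.
\]
The factor $e^{u^3/(3k^2)}$ is bounded there.

Let $\phi=\arg u_\pm\in[-\pi/2,\pi/2]$. The real part of the last exponent has the derivative $3\log(|u|/R)$ with respect to $\Re u$, and $-3(\arg u-\phi)$ with respect to $\Im u$. We pass through $u_\pm$ on a segment of length $\varepsilon R$ in the direction of steepest descent, $\ii e^{\ii\phi/2}$. From its ends we go vertically to $\Im u=\pm2R$, and then horizontally to the left. By the signs of the two derivatives, the real part of the exponent decreases along both branches.

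For $x=-\Re u\ge R$ on the horizontal lines, Stirling's formula bounds the integrand by $k^Ce^{CR}(CR/x)^{3x}$ if $x\le k/3$, and by $C^k(C/x)^x$ otherwise. So the parts where $x$ exceeds a large multiple of $R$ are negligible. Laplace's method now gives
\[
J_\pm=(1+o(1))\,\frac{2\pi}{\sqrt3}\,k^{\beta-n-4}u_\pm^b\exp\Bigl(-3u_\pm-\frac1{3z}\Bigr).
\]
By \eqref{den}, \eqref{g} and \eqref{Fexp},
\[
D_k=(1+o(1))\,\frac{k^{\beta-n-4}S_0^b}{2\pi\sqrt3}\exp\Bigl(3S_0-\frac1{3z}\Bigr).
\]
Since $(-1)^ne^{\pm\ii\pi(\beta-1)}=-e^{\mp\ii\pi b}$ and $-e^{\pm\ii\pi/3}=e^{\mp2\pi\ii/3}$, the quotient $N_k/D_k$ is given by \eqref{sharp} with $p=3$, $w(t)=e^{-t}$ and both signs. This proves \eqref{euler} for $|\theta|\le\pi/2$. For $|\theta|>\pi/2$, \eqref{euler} follows from Theorem~\ref{thm:gamma}(a), because the second exponential is absorbed by the error term.

\end{document}
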